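\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}\newcommand{\VV}{\mathbb V}
\newcommand{\CO}{\mathcal O}\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}\newcommand{\CX}{\mathcal X}
\newcommand{\gm}{\mathfrak m}\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}\newcommand{\gb}{\mathfrak b}
\newcommand{\rb}{\bar\rho}\newcommand{\vp}{\varphi}
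\newcommand{\dr}{\mathrm{dR}}\newcommand{\et}{\mathrm{et}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\tor}{\mathrm{tor}}\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\St}{St}

\begin{document}

\title[The Tamagawa number conjecture for adjoint motives]
{A shorter proof of the Tamagawa number conjecture for adjoint
motives of modular forms at good primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the adjoint motive of a newform of weight $k\ge2$ and level
$N$. Diamond, Flach and Guo proved the $\lambda$-part of the Bloch--Kato
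conjecture for $L(A,0)$ and $L(A,1)$ when $\lambda\nmid Nk!$ and the
residual representation satisfies the Taylor--Wiles hypothesis. We give
a simpler proof of this theorem. A single Rankin--Selberg integral shows
that the conjecture is equivalent to equality in Wiles's numerical
criterion, whichever set of primes is allowed to ramify. Its truth
therefore depends only on the residual representation, and we verify it
for one congruent form by patching Hecke rings. The proof needs no Ihara
lemma, no comparison of pairings at different levels, no minimal
deformation conditions and no explicit reciprocity law.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the theorem of Diamond, Flach and Guo
\cite{DFG} on the Bloch--Kato conjecture \cite{BK} for the adjoint motive
$A_f$ of a newform $f$. Their proof first computes a Selmer group by the
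method of Taylor and Wiles, raising the level with the help of Ihara's
lemma, and then compares the answer with an $L$-value. We make the
comparison with the $L$-value independently of the Selmer computation,
and use it to change the level. The Bloch--Kato conjecture does not
mention a set of ramified primes, so any condition equivalent to it is
independent of that set.

\subsection{Some history}

Rankin's method expresses $L(A_f,1)$ as a Petersson norm \cite{Sh}, and
Hida \cite{Hi} found that its algebraic part measures congruences between
$f$ and other forms. In weight two, Wiles \cite{Wi} and Taylor--Wiles
\cite{TW} proved that the same congruences give the order of a Selmer
group. The conjecture itself, in all weights, was treated in \cite{DFG}.
Dimitrov \cite{Dim} adapted that method to Hilbert modular forms, and
Iyengar, Khare and Manning \cite{IKM} apply the numerical criterion after
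patching. Both use Ihara's lemma. Khare and Patrikis \cite{KP} obtain
upper bounds for Selmer groups in greater generality, and survey the
present state of the problem.

Several ideas used below are borrowed. Faltings and Jordan \cite{FJ}
combined the $q$-expansion principle with the crystalline comparison
theorem. The closest precedent for our Proposition~\ref{prop:eta} is
\cite[\S6.4]{DFG}, where this combination is used to compare lattices at
two levels. Kim and Ota \cite{KO} compare congruence ideals by means of
$L$-values, taking $R=\TT$ as an input. Bao \cite{Ba}, following Emerton,
patches duals of spaces of cusp forms, uses Katz's operator $\theta$ to
control $T_\ell$, and leaves the deformations unrestricted at vexing
primes; there the support of the patched module comes from a known
modularity lifting theorem. Arguing with components of a patched ring is
Kisin's idea \cite{Ki}. Our Lemma~\ref{lem:types} is a version of
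Carayol's lemma \cite{Ca2}, in the style of \cite{CDT}.

\subsection{The framework}

We use the formulation of the conjecture by Fontaine and Perrin-Riou
\cite{FPR}, with coefficients, as in \cite[\S8]{DFG}. It is recalled as
Conjecture~\ref{conj:bk}. The realizations of $A_f$, which are needed to
state it, are due to Deligne, Scholl and Faltings, and we list their
properties in \S\ref{ss:real}.

The main results that we quote are also inputs to \cite{DFG}. They are
Fontaine--Laffaille theory and Faltings's comparison theorem,
local-global compatibility, level lowering, the existence of Taylor--Wiles
primes, the numerical criterion, the functional equation of $L(A_f,s)$
and the duality theorems of Galois cohomology. We also quote Katz's
theorem on $\theta$ and the reduction modulo $\ell$ of types for
$\GL_2(\ZZ_p)$. We use no modularity lifting theorem and no result proved
in \cite{DFG}.

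The following parts of the proof in \cite{DFG} are not needed here:
\begin{itemize}
\item the computation of level-raising maps and their adjoints, and
Ihara's lemma (\S\S6.3, 6.4, 7.3);
\item self-dual lattices in types at exceptional primes, minimally
ramified deformations, and freeness of cohomology over the Hecke ring
(\S\S6.5, 7.2, 7.3);
\item the evaluation of bad Euler factors and Atkin--Lehner constants
(\S\S6.2, 8.2);
\item the theorems of Perrin-Riou and Colmez, used in \S8.3 when
$\ell=k+1$. We replace them by a direct calculation with one cocycle.
\end{itemize}

\subsection{The main theorems}

Put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

\begin{theorem}[= Theorem~\ref{thm:bk}]
Let $f$ be a newform of weight $k\ge2$ and level $N$ with coefficients in
a number field $K$. Let $\lambda\mid\ell$ be a prime of $K$ not dividing
$Nk!$, and suppose that the mod $\lambda$ representation of $f$ is
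absolutely irreducible over $\QQ(\sqrt{\ell^*})$. Then the $\lambda$-part
of the Bloch--Kato conjecture holds for $A_f$ and $A_f(1)$.
\end{theorem}

Let $\rb$ be the residual representation. Let $R_\Sigma$ classify its
deformations which are Fontaine--Laffaille at $\ell$ and unramified
outside $\Sigma\cup\{\ell\}$, with no condition at $\Sigma$ or on the
determinant. Let $\TT_\Sigma$ be the modular quotient of $R_\Sigma$.

\begin{theorem}[= Theorem~\ref{thm:equiv}]
Let $\Sigma$ be any finite set of primes different from $\ell$ which
contains the prime divisors of $N$ and some odd prime. The $\lambda$-part
of the conjecture for $A_f$, and likewise for $A_f(1)$, holds if and only
if $R_\Sigma\to\TT_\Sigma$ is an isomorphism of complete intersections.
\end{theorem}

It is thus enough to prove $R_\Sigma=\TT_\Sigma$, with the complete
intersection property, for one set $\Sigma$ and one twist of $\rb$. In
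Theorem~\ref{thm:base} we do so for the set of primes where $\rb$
ramifies, together with one auxiliary prime.

\section{Generalities}

\subsection{Galois representations}\label{ss:gal}

Throughout, $\ell$ is a prime and $2\le k<\ell$. All modular forms have
weight $k$ and level prime to $\ell$. We identify $\bar\QQ_\ell$ with
$\CC$ in such a way that the coefficient field $K\subset\CC$ receives the
place $\lambda$. Let $E\subset\bar\QQ_\ell$ be a finite extension of
$K_\lambda$, with integers $\CO$, uniformizer $\varpi$, residue field
$\kappa$ and valuation $v(\varpi)=1$. Lengths are taken over $\CO$. The
theorems are insensitive to enlarging $E$, and we enlarge it when
convenient. We write $\chi$ for the cyclotomic character, $I_p\subset
G_p$ for the inertia and decomposition groups at $p$, and $\Frob_p$ for a
geometric Frobenius.

A newform $g=\sum a_nq^n$ has a representation
$\rho_g:G_\QQ\to\GL_2(\bar\ZZ_\ell)$ with $\tr\rho_g(\Frob_p)=a_p$ for
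almost all $p$. It is crystalline at $\ell$, with filtration jumps $0$
and $k-1$. At $p\ne\ell$ it corresponds to the local component of the
automorphic representation $\pi_g$ \cite{Ca1}. In particular its
conductor is the level $N_g$, and the Euler polynomial of $g$ at $p$ is
\[ P_p(X)=\det(1-X\Frob_p\mid\rho_g^{I_p}). \]
The roots of $P_p$ are $\ell$-adic units.

We let $\rb:G_\QQ\to\GL_2(\kappa)$ be the reduction of some $\rho_g$, and
always assume that it is absolutely irreducible over
$\QQ(\sqrt{\ell^*})$. By Clifford theory it is then absolutely
irreducible over $\QQ(\zeta_\ell)$, so
\begin{equation}\label{eq:h0}
H^0(\QQ,\ad^0\rb)=H^0(\QQ,\ad^0\rb(1))=0.
\end{equation}

\subsection{Fontaine--Laffaille modules}

A \emph{Fontaine--Laffaille module} is a finitely generated $\CO$-module
$D$ with a finite filtration by submodules which are $\ZZ_\ell$-direct
summands, and with linear maps $\vp_i:\Fil^iD\to D$ such that
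$\vp_i|_{\Fil^{i+1}}=\ell\vp_{i+1}$ and $D=\sum\vp_i(\Fil^iD)$. We write
$\vp=\vp_0$. Call $D$ \emph{short} if $\Fil^0D=D$, $\Fil^\ell D=0$, and
no nonzero quotient of $D$ equals its own $\Fil^{\ell-1}$. We use the
following results of \cite{FL}; see \cite{Wa} for their formulation with
$A_\cris$.
\begin{itemize}
\item These modules form an abelian category on which $\Fil^i$ and
$\gr^i$ are exact.
\item There is an exact, fully faithful functor $\VV$ from short modules
to $\CO[G_\ell]$-modules. It preserves lengths and ranks, and its
essential image is closed under sums and subquotients.
\item If $D$ is torsion-free, then $\VV(D)$ is the $\ZZ_\ell$-dual of
$U(D)=\Hom_{\Fil,\vp}(D,A_\cris)$, and
$D_\cris(\VV(D)[1/\ell])=D[1/\ell]$. One obtains in this way exactly the
stable lattices in those crystalline representations which have jumps in
$[0,\ell-1]$ and no nonzero quotient whose only jump is $\ell-1$.
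\end{itemize}
Galois modules in the essential image of $\VV$ are also called
Fontaine--Laffaille.

\subsection{Local Tamagawa numbers}

Let $T$ be a stable lattice in an $E$-representation $V$ of $G_p$, and
let $H^1_f(\QQ_p,T)$ be the preimage of $H^1_f(\QQ_p,V)$. We write
$\tau_p$ for the valuation of the Tamagawa ideal of \cite[I.4]{FPR}. For
$p\ne\ell$ it is
\[ \tau_p(T)=\len H^1(I_p,T)_\tor^{\Frob_p=1}. \]
For $p=\ell$ and $V$ crystalline, the exact sequence
$0\to V\to\Fil^0B_\cris\otimes V\xrightarrow{1-\vp}B_\cris\otimes V\to0$
gives an exact sequence
\begin{equation}\label{eq:bk}
0\to H^0(\QQ_\ell,V)\to\Fil^0D_\cris(V)\xrightarrow{1-\vp}D_\cris(V)
\xrightarrow{\ \delta\ }H^1_f(\QQ_\ell,V)\to0 .
\end{equation}
For a lattice $D\subset D_\cris(V)$, the integer $\tau_\ell(T,D)$ is
defined by the resulting identity
\[ \det H^0(\QQ_\ell,T)\otimes{\det}^{-1}H^1_f(\QQ_\ell,T)
=\varpi^{\tau_\ell(T,D)}\,{\det}^{-1}(D/\Fil^0D). \]
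The next lemma is the standard calculation of \cite[\S4]{BK}.

\begin{lemma}\label{lem:ext}
Let $D_1,D_2$ be short and torsion-free. Put $D=\Hom_\CO(D_1,D_2)$ and
$T=\Hom_\CO(\VV D_1,\VV D_2)$. Then $\tau_\ell(T,D)=0$. A class in
$H^1(\QQ_\ell,T/\varpi^n)$ defines a Fontaine--Laffaille extension if and
only if it lifts to $H^1_f(\QQ_\ell,T)$. For $n=1$ these classes form a
space of dimension $\dim H^0(\QQ_\ell,T/\varpi)+\rank D/\Fil^0D$.
\end{lemma}

\begin{proof}
An extension of $D_1$ by $D_2$ splits as a filtered module, and then
$\vp_i(x,y)=(\vp_ix+d\vp_iy,\vp_iy)$ for a unique $d\in D$. Changing the
splitting changes $d$ by an element of $(1-\vp)\Fil^0D$. So there is an
exact sequence
\[ 0\to\Hom(D_1,D_2)\to\Fil^0D\xrightarrow{1-\vp}D\to\Ext^1(D_1,D_2)\to0, \]
whose outer terms are taken in the Fontaine--Laffaille category. The
functor $\VV$ identifies them with $H^0(\QQ_\ell,T)$ and
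$H^1_f(\QQ_\ell,T)$. After inverting $\ell$, the representation attached
to $d$ consists of the pairs
$(x,y)\in\Fil^0(B_\cris\otimes D_2)\oplus\VV(D_1)[1/\ell]$ with
$(1-\vp)x=dy$, so its class is $\delta(d)$. The sequence is therefore an
integral form of \eqref{eq:bk}, and $\tau_\ell(T,D)=0$. The same
description applies to extensions of $\CO/\varpi^n$-modules, with $d\in
D/\varpi^n$. Lifting $d$ and counting dimensions give the other
assertions.
\end{proof}

\section{Premotivic structures for modular forms}

\subsection{Realizations and pairings}\label{ss:real}

Let $N\ge5$, and consider the modular curve over $\ZZ[1/N]$ classifying
elliptic curves with an embedding of $\mu_N$. Let $\CF$ be the
$(k-2)$-nd symmetric power of the $H^1$ of the universal curve, and let
$H(N)$ be the parabolic cohomology of $\CF$, with its Betti, de Rham and
$\ell$-adic realizations. Write $F_\infty$ for the $\CC$-linear extension
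of the action of complex conjugation on the Betti realization. Let $S(N)$
be the module of cusp forms on $\Gamma_1(N)$ with $q$-expansion in
$\CO[[q]]$. Let $\TT(N)\subset\End S(N)$ be the $\CO$-algebra generated
by the $T_n$ with $\ell\nmid n$. It contains the diamond operators. We
write $U_p$ for $T_p$ if $p\mid N$.

We need three facts from the construction of $H(N)$. See \cite{De1,Sc1,Sc2},
and for the integral comparison \cite[Theorems 5.3, 6.2]{Fa} and \cite{FJ}.
\begin{itemize}
\item[(H1)] Hecke operators and the degeneracy maps $g(z)\mapsto g(dz)$
act on all realizations, compatibly with the comparison isomorphisms. The
Hodge filtration jumps at $0$ and $k-1$, and
$H(N)_\CC=S(N)_\CC\oplus F_\infty S(N)_\CC$.
\item[(H2)] The integral de Rham cohomology $\CH_\dr$, with coefficients
extended to $\CO$, is a torsion-free Fontaine--Laffaille module, and
$\VV(\CH_\dr)$ is the integral \'etale cohomology $\CH_\et$, compatibly
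with $\TT(N)$. One has $\Fil^{k-1}\CH_\dr=S(N)$.
\item[(H3)] The Poincar\'e pairing $\langle\,,\rangle$ on $H(N)_\dr$ is
defined over $\QQ$. The submodule $S(N)$ is isotropic, and the induced
pairing of $S(N)$ with $\gr^0\CH_\dr$ is perfect (Serre duality). If
$\zeta_N\in\CO$, the operator $w:h(z)\mapsto z^{-k}h(-1/Nz)$ is an
automorphism of $S(N)$, and the adjoint of $T_n$ is $wT_nw^{-1}$.
\end{itemize}
A cusp form $h$ represents the class of
$h(z)(2\pi i\,du)^{k-2}\otimes2\pi i\,dz$, where $u$ is the coordinate on
$\CC/(\ZZ+\ZZ z)$. The pairing of $2\pi i\,du$ with its conjugate is
$\pm4\pi y$. This gives the classical formula
\begin{equation}\label{eq:pet}
\langle h_1,F_\infty h_2\rangle=\pm(k-2)!\,(4\pi)^{k-1}
\int_{\Gamma_1(N)\backslash\mathfrak H}h_1(z)h_2(-\bar z)\,y^{k-2}\,dx\,dy .
\end{equation}

\begin{lemma}\label{lem:dual}
The pairing $(t,h)\mapsto a_1(th)$ between $\TT(N)$ and $S(N)$ is perfect.
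\end{lemma}

\begin{proof}
The operator $\theta=q\,d/dq$ is injective on mod $\ell$ cusp forms of
weight less than $\ell$ \cite{Ka}. Such a form is therefore determined by
its coefficients $a_n$ with $\ell\nmid n$. Hence
$S(N)\to\Hom(\TT(N),\CO)$ is injective modulo $\varpi$. If $t$ pairs to
zero with all of $S(N)$, then every $th$ lies in the kernel of this map,
so $t=0$. The two modules thus have the same rank, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $U'\subset U\subset\GL_2(\hat\ZZ)$ be open subgroups of level prime
to $\ell$, with $U'$ normal in $U$ and $U\subset U_1(d)$ for some
$d\ge5$. Let $Y'$ be the open modular curve of level $U'$, and let a
subscript $\rb$ denote localization at the eigenvalues of the good Hecke
operators given by $\rb$. Then $H^1(Y',\CF_\CO)_{\rb}$ equals its
parabolic part and is projective over $\CO[U/U']$.
\end{lemma}

\begin{proof}
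This is the argument of \cite{TW}. The group $U/U'$ acts freely on $Y'$.
On an open modular curve $H^2$ vanishes, while $H^0$ and the boundary
cohomology are Eisenstein and so vanish after localization. Thus our
module is parabolic and torsion-free, with reduction
$X=H^1(Y',\CF_\kappa)_{\rb}$. For a Sylow $\ell$-subgroup $G$ of $U/U'$,
the Hochschild--Serre spectral sequence gives
$H^1(G,X)=H^2(Y'/G,\CF_\kappa)_{\rb}=0$. So $X$ is free over $\kappa[G]$,
and our module is free over $\CO[G]$.
\end{proof}

\subsection{Deformation rings and Hecke rings}

For a finite set $\Sigma$ of primes different from $\ell$, let
$\CN_\Sigma$ be the set of newforms with residual representation $\rb$
whose level has no prime factor outside $\Sigma$. Call $\Sigma$
\emph{admissible} if it contains an odd prime and
$\CN_\Sigma\neq\emptyset$. For such $\Sigma$, let $R_\Sigma$ be the
universal ring for deformations of $\rb$ which are unramified outside
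$\Sigma\cup\{\ell\}$ and whose finite quotients are Fontaine--Laffaille
at $\ell$. It exists by \cite{Ra} and is topologically generated by
traces. Let $\TT_\Sigma$ be its image in
$\prod_{g\in\CN_\Sigma}\bar\ZZ_\ell$, and put
\[ N_\Sigma=\prod_{p\in\Sigma}p^{\,2+\mathrm{sw}_p(\rb)}, \]
where $\mathrm{sw}_p$ is the Swan conductor. Swan conductors are
unchanged by reduction, so
\begin{equation}\label{eq:level}
N_\Sigma=N_g\prod_{p\in\Sigma}p^{\deg P_p}\qquad\text{for every }g\in\CN_\Sigma.
\end{equation}

A \emph{Taylor--Wiles prime} is a prime $q\notin\Sigma$ with
$q\equiv1\bmod\ell$ such that $\rb(\Frob_q)$ has distinct eigenvalues
$\alpha_q,\beta_q\in\kappa$. On $G_q$, every deformation is a sum
$\chi_{\alpha_q}\oplus\chi_{\beta_q}$ of two tame characters
\cite[Lemma 2.44]{DDT}. For a finite set $Q$ of such primes, let
$R_{\Sigma,Q}$ be the largest quotient of $R_{\Sigma\cup Q}$ over which
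all $\chi_{\alpha_q}$ are unramified. Let $\TT_{\Sigma,Q}$ be its image
in the product over those $g\in\CN_{\Sigma\cup Q}$ which satisfy this
condition. The following is a variant of \cite[Proposition 4.7]{DDT}.

\begin{lemma}\label{lem:hecke}
Let $N=N_\Sigma\prod_{q\in Q}q$, where $Q$ may be empty. Let
$\gm\subset\TT(N)$ be the maximal ideal attached to $\rb$ which contains
$U_p$ for $p\in\Sigma$ and $U_q-\alpha_q$ for $q\in Q$. Then
$\TT(N)_\gm=\TT_{\Sigma,Q}$, and $U_p=0$ in this ring for $p\in\Sigma$.
\end{lemma}

\begin{proof}
Decompose $S(N)_\CC$ according to newforms $g$. For $p\in\Sigma$, the
characteristic polynomial of $U_p$ on the span of the $g(p^iz)$,
$0\le i\le\deg P_p$, is $X^{1+\deg P_p}P_p(1/X)$. It has $0$ as a simple
root, and its other roots are units. At $q\in Q$, the eigenvalues of
$U_q$ are the values at $\Frob_q$ of those of $\chi_{\alpha_q}$,
$\chi_{\beta_q}$ which are unramified. By \eqref{eq:level}, the
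localization at $\gm$ therefore has a basis of eigenforms, one for each
$g$ in the definition of $\TT_{\Sigma,Q}$, on which $U_p=0$ and
$U_q=\chi_{\alpha_q}(\Frob_q)$. So $\TT(N)_\gm$ is a subring of
$\TT_{\Sigma,Q}$. It contains all traces, by Chebotarev's theorem, and
hence is the whole ring.
\end{proof}

Let $\Delta_Q$ be the Sylow $\ell$-subgroup of
$\prod_{q\in Q}(\ZZ/q)^\times$. The characters $\chi_{\beta_q}|_{I_q}$
make $R_{\Sigma,Q}$ an $\CO[\Delta_Q]$-algebra, in such a way that
$\Delta_Q$ maps to the diamond operators in $\TT_{\Sigma,Q}$.

\begin{lemma}\label{lem:free}
The ring $\TT_{\Sigma,Q}$ is free over $\CO[\Delta_Q]$. Modulo the
augmentation ideal, $R_{\Sigma,Q}\to\TT_{\Sigma,Q}$ becomes
$R_\Sigma\to\TT_\Sigma$.
\end{lemma}

\begin{proof}
Let $\gn$ be the maximal ideal of $\CO[\Delta_Q]$. A finitely generated
module $X$ is free if and only if
$\rank_\CO X=\#\Delta_Q\cdot\len X/\gn X$. This holds for $\CH_{\et,\gm}$
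by Lemma~\ref{lem:proj}. The functors $\VV$ and $\gr$ are exact and
preserve lengths and ranks, so it holds for $\gr\CH_{\dr,\gm}$. The
direct summand $S(N)_\gm$ is then free, and so is its dual
$\TT_{\Sigma,Q}$.

The assertion about $R_{\Sigma,Q}$ is immediate. The quotient of
$\TT_{\Sigma,Q}$ is now known to be $\CO$-free. Its generic fibre is
reduced, and its points are the forms unramified at $Q$. So it is
$\TT_\Sigma$.
\end{proof}

\section{The adjoint premotivic structure}

\subsection{Realizations and functional equation}\label{ss:adj}

Let $g$ be a newform with coefficients in $K$ and residual representation
$\rb$. Let $M_g$ be the rank two structure over $K$ cut out of parabolic
cohomology by $g$. Its complex realization is spanned by $g$ and
$F_\infty g$, and $M_{g,\lambda}$ is a twist of $\rho_g$ by a Dirichlet
character. Put $A=A_g=\ad^0M_g$ and $B=A(1)$.

Choose a $G_\QQ$-stable lattice $\CM\subset M_{g,\lambda}\otimes E$, and
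let $D\subset M_{g,\dr}\otimes_KE$ be the lattice with $\VV(D)=\CM$. Since
$\rb$ is irreducible, the pair $(\CM,D)$ is unique up to a common scalar.
So the lattices $\CA=\ad^0\CM$, $\CB=\CA(1)$ and $\ad^0D$ are canonical.
The trace form makes $\CA$ self-dual.

A basis $x,x'$ of the de Rham realization with $x\in\Fil^{k-1}$ defines a
period $\Omega$ by
\begin{equation}\label{eq:omega}
F_\infty x\equiv\Omega\,x'\pmod{\Fil^{k-1}}.
\end{equation}
For a $K$-basis, we use all embeddings of $K$ and obtain
$\Omega_K\in(K\otimes\CC)^\times$. For an $\CO$-basis of $D$ we obtain
$\Omega_\CO\in\CC^\times=\bar\QQ_\ell^\times$, well defined up to
$\CO^\times$.

By \cite{GJ}, the function $L(A,s)$ is entire, and its product
$L^*(s)$ with $\Gamma_{\mathbb R}(s+1)\Gamma_\CC(s+k-1)$ satisfies
$L^*(s)=\epsilon\,c^{-s}L^*(1-s)$. The conductor $c$ is prime to $\ell$.
Since $\det A$ is trivial, $\epsilon\in K^\times$ by
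\cite[Proposition 5.5]{De2}. Applying the equation twice gives
$\epsilon^2=c$. Hence
\begin{equation}\label{eq:fe}
L(A,0)=\frac{(k-1)\epsilon}{2\pi^2}\,L(A,1),\qquad v(\epsilon)=0.
\end{equation}

\subsection{The congruence ideal}

Let $\Sigma$ be admissible and $g\in\CN_\Sigma$. Let
$\ev_g:\TT_\Sigma\to\CO$ be the projection, and put
\[ \eta_\Sigma(g)=\ev_g\bigl(\mathrm{Ann}_{\TT_\Sigma}(\ker\ev_g)\bigr). \]
This ideal is nonzero because $\TT_\Sigma$ is reduced. A superscript
$\Sigma$ means that the Euler factors at $\Sigma$ are omitted, and $\phi$
is Euler's function.

\begin{prop}\label{prop:eta}
We have $L^\Sigma(A,1)/\pi^2\Omega_K\in K^\times$, and
\[ v(\eta_\Sigma(g))=v(\phi(N_\Sigma))
+v\bigl(L^\Sigma(A,1)/\pi^2\Omega_\CO\bigr). \]
\end{prop}

\begin{proof}
Put $N=N_\Sigma$ and $m=N/N_g$. By \eqref{eq:level} we can write
$\prod_{p\in\Sigma}P_p(p^{-s})=\sum_{d\mid m}c_dd^{-s}$, and $c_m$ is a
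unit. Let
\[ h=\sum_{d\mid m}c_d\,g(dz)=\sum_{(n,N)=1}a_nq^n . \]
The ring $\TT(N)$ acts on $h$ through its factor $\TT_\Sigma$ and
$\ev_g$. Let $\gp\subset\TT(N)$ be the kernel of this character. The same
combination of degeneracy maps is a morphism $M_g\to H(N)\otimes K$ which
sends $g,F_\infty g$ to $h,F_\infty h$. By Lemma~\ref{lem:hecke} it
identifies $M_g$ with the part killed by $\gp$. We may therefore take
$\CM=\CH_\et[\gp]$ and $D=\CH_\dr[\gp]$. As $\gr$ is exact,
\[ \Fil^{k-1}D=\CO h,\qquad \gr^0D=(\gr^0\CH_\dr)[\gp]. \]
By (H3) and Lemma~\ref{lem:dual}, the map
$y\mapsto\langle w(\cdot),y\rangle$ is an isomorphism of $\TT(N)$-modules
\[ \gr^0\CH_\dr\cong\Hom(S(N),\CO)=\TT(N). \]
It takes $\gr^0D$ to the annihilator of $\gp$, and the functional
$\langle wh,\cdot\rangle$ to $\ev_g$. So if $h,h'$ is a basis of $D$,
then $\langle wh,h'\rangle$ generates $\eta_\Sigma(g)$.

At level $N_g$, the operator $w$ takes $g$ to a multiple of
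$\bar g=\sum\bar a_nq^n$. Hence $wh$ is a multiple of
\[ h^*=c_m^{-1}\sum_{dd'=m}c_d\,d'^{\,k}\,\bar g(d'z). \]
The coefficients of $h^*$ are $\lambda$-integral elements of $K$, and
$a_n(h^*)=\bar a_n$ for $(n,N)=1$. Both $wh$ and $h^*$ are primitive in
$S(N)$, so they differ by a unit. Thus $\langle h^*,h'\rangle$ also
generates $\eta_\Sigma(g)$.

By Rankin's unfolding \cite[\S2]{Sh}, the integral in \eqref{eq:pet} equals
\[ \frac{(k-1)!}{(4\pi)^k}\cdot\frac{N^2\zeta^\Sigma(2)}{\pi}\cdot
\mathop{\rm Res}_{s=1}\sum_n\frac{a_n(h_1)a_n(h_2)}{n^{s+k-1}}, \]
the middle factor being the area of $\Gamma_1(N)\backslash\mathfrak H$.
For the pair $h^*,h$ only the terms prime to $N$ survive, and the series
is $\zeta^\Sigma(s)L^\Sigma(A,s)/\zeta^\Sigma(2s)$. So for any basis
$h,h'$, with period $\Omega$,
\begin{equation}\label{eq:key}
\Omega\,\langle h^*,h'\rangle=\langle h^*,F_\infty h\rangle
=\pm\frac{(k-2)!\,(k-1)!\,N\phi(N)}{4\pi^2}\,L^\Sigma(A,1).
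\end{equation}
Taking a basis of $D$ gives the formula for $v(\eta_\Sigma(g))$, and
shows that both sides are nonzero. For a $K$-basis we have
$\langle h^*,h'\rangle\in K$, and \eqref{eq:key} holds under every
embedding of $K$, because complex conjugation on the field of the $a_n$
commutes with its embeddings. This gives the rationality.
\end{proof}

Since $L(A,s)$ is entire and $L^\Sigma(A,1)\ne0$, the factors $L_p(A,s)$
with $p\in\Sigma$ have no pole at $s=1$. Hence
\begin{equation}\label{eq:rat}
L_p(A,1)\in K^\times\quad(p\in\Sigma),\qquad
L(A,1)/\pi^2\Omega_K\in K^\times .
\end{equation}

\section{The Taylor--Wiles construction}

\subsection{An axiomatic formulation}

We patch rings over a finite base $\Lambda$, which will record the action
of inertia at the ramified primes. In this subsection all rings are
complete Noetherian local $\CO$-algebras with residue field $\kappa$.

\begin{prop}\label{prop:patch}
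Let $\Lambda$ be a finite flat complete intersection over $\CO$ with
$\Lambda[1/\ell]$ a product of copies of $E$. Let $R\to\TT$ be a
surjection of $\Lambda$-algebras, with $\TT$ finite flat over $\CO$.
Assume that every $\CO$-point of $\Lambda$ extends to a
$\bar\QQ_\ell$-point of $\TT$. Put $R_\infty=\Lambda[[X_1,\dots,X_s]]$ and
$S=\CO[[Y_1,\dots,Y_s]]$ for some $s\ge0$. Suppose that for every
$n\geq1$ there are surjections $R_\infty\to R_n\to\TT_n$ and a map
$S\to R_n$ such that
\begin{itemize}
\item modulo $(Y_1,\dots,Y_s)$, the map of $\Lambda$-algebras
$R_n\to\TT_n$ is $R\to\TT$;
\item $\TT_n/\gm_S^n\TT_n$ is free over $S/\gm_S^n$.
\end{itemize}
Then $R\to\TT$ is an isomorphism of complete intersections.
\end{prop}

\begin{proof}
Let $\gn$ be the maximal ideal of $R_\infty$ and $d=\rank\TT$. Lift
$S\to R_n$ to $\iota_n:S\to R_\infty$. Let $J_n$ be the kernel of
$R_\infty\to\TT_n$, and let $e_n$ be the map $R_\infty\to R$. After
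passing to a subsequence, $\iota_n$, $J_n$ and $e_n$ are eventually
constant modulo any given power of the maximal ideals. Call the limits
$\iota$, $J$ and $e$.

For fixed $j$ and $n\ge j$, the quotient of $R_\infty$ by
$J_n+\iota_n(\gm_S^j)R_\infty$ is free of rank $d$ over $S/\gm_S^j$. Its
length $b$ is independent of $n$, and this ideal contains $\gn^b$.
Comparing modulo $\gn^{b+1}$ and using Nakayama's lemma, we see that the
ideal equals $J+\iota(\gm_S^j)R_\infty$ for large $n$. Hence $R_\infty/J$
is free of rank $d$ over $S$. The map $e$ is surjective and kills the
$\iota(Y_i)$, and its composite with $R\to\TT$ kills $J$.

Every component of $R_\infty/J$ has dimension $s+1$, so is a component of
$R_\infty$. The components of $R_\infty$ correspond to the points of
$\Lambda$, and they are disjoint after inverting $\ell$. Each contains a
$\bar\QQ_\ell$-point of $\TT$, so each is a component of $R_\infty/J$. As
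$R_\infty$ is reduced, $J=0$. The composite of the surjections
\[ R_\infty/(\iota Y_1,\dots,\iota Y_s)\to R\to\TT \]
is then a map between free $\CO$-modules of rank $d$. So all three rings
are isomorphic, and the first is a complete intersection.
\end{proof}

\subsection{Inertial parameters}

For $p\ne\ell$, let $I_p'$ be the kernel of the tame character
$I_p\to\ZZ_\ell$, and let $s_p$ generate a complement to it. Call $\rb$
\emph{normalized} if each $\rb|_{I_p'}$ is trivial or non-scalar. If
$\rb|_{I'_p}$ is scalar, then $\rb|_{I_p}$ has only one character as a
constituent. This character is invariant under Frobenius, so it comes
from a Dirichlet character of $p$-power conductor. Hence some twist of
$\rb$ by a character unramified at $\ell$ is normalized. For the rest of
this section we assume that $\rb$ is normalized.

The image under $\rb$ of any coset of $G_{\QQ(\zeta_\ell)}$ spans
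$M_2(\kappa)$. So there is a prime $p_0\ge5$, unramified for $\rb$, with
$p_0\equiv-1\bmod\ell$ and $\tr\rb(\Frob_{p_0})\ne0$. Then $\Frob_{p_0}$
has no eigenvalue $1$ on $\ad^0\rb(-1)$, so all classes in
$H^1(\QQ_{p_0},\ad^0\rb)$ are unramified. Put
\[ \Sigma_0=\{p_0\}\cup\{p\ne\ell:\rb\text{ is ramified at }p\}. \]
The level lowering theorem \cite{Ri}, \cite[Theorem 1.1]{Di} states that,
for odd $\ell$, an irreducible modular $\rb$ arises from a form of its
Serre weight and conductor. Here the Serre weight is $k$, since it lies
between $2$ and $k$ and is congruent to $k$ modulo $\ell-1$ \cite{Ed}. So
$\Sigma_0$ is admissible.

Let $\psi$ be the lift of $\det\rb$ for which $\psi\chi^{k-1}$ has finite
order prime to $\ell$. Any deformation $\rho$ is uniquely
$\rho'\otimes\nu$, with $\det\rho'=\psi$ and $\nu$ residually trivial.
The restrictions of $\nu$ to the inertia groups at $\Sigma_0$ define a
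character of the maximal $\ell$-quotient $\Delta$ of
$\prod_{p\in\Sigma_0}\ZZ_p^\times$. Twisting a form in $\CN_{\Sigma_0}$
changes this character at will and does not change $\rho'$. Fix
$g_0\in\CN_{\Sigma_0}$ with $\nu=1$.

At a prime $p\neq\ell$ where $\rb$ ramifies there are three cases.
\begin{itemize}
\item[(a)] $\rb|_{I_p'}$ is absolutely irreducible. Then
$H^1(I_p,\ad^0\rb)=0$.
\item[(b)] $\rb|_{I_p'}$ is a sum of two distinct characters. Then
$\rho'|_{I_p}$ splits accordingly, and $s_p$ acts on the summands by
$x_p$ and $x_p^{-1}$, say. Frobenius fixes or exchanges the summands, so
$x_p$ is a root of $F_p=X^{p-1}-1$ or $F_p=X^{p+1}-1$ respectively.
\item[(c)] $\rb|_{I_p'}$ is trivial and $\rb(s_p)\ne1$ is unipotent. Put
$x_p=\tr\rho'(s_p)$. The matrix $\rho'(s_p)$ has determinant $1$ and is
conjugate to its $p$-th power. So $x_p$ is a root of the monic polynomial
$F_p$ of degree $p$ defined by $F_p(z+z^{-1})=z^p+z^{-p}-z-z^{-1}$. This
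has the $p$ distinct roots $\zeta+\zeta^{-1}$ with $\zeta^{p\pm1}=1$.
\end{itemize}
Let $\Sigma_1$ be the set of primes of type (b) or (c). Let $\Lambda$ be
the local factor of
\[ \CO[\Delta][X_p:p\in\Sigma_1]/(F_p(X_p):p\in\Sigma_1) \]
on which $X_p\equiv1$ in case (b) and $X_p\equiv2$ in case (c). It is a
finite flat complete intersection, and after enlarging $E$ its generic
fibre is a product of copies of $E$. The character $\nu$ and the elements
$x_p$ make each $R_{\Sigma_0,Q}$ a $\Lambda$-algebra.

\begin{lemma}\label{lem:types}
Every $\CO$-point of $\Lambda$ comes from a form in $\CN_{\Sigma_0}$.
\end{lemma}

\begin{proof}
By twisting, it is enough to realize given values of the $x_p$. Write
them as $\zeta_p$ in case (b) and $\zeta_p+\zeta_p^{-1}$ in case (c),
with $\zeta_p$ of $\ell$-power order. Let $r_p(\zeta_p)$ be the
semisimple inertial type which agrees with $\rho_{g_0}$ on $I_p'$ and on
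which $s_p$ acts by $\mathrm{diag}(\zeta_p,\zeta_p^{-1})$. Its
determinant is $\psi|_{I_p}$, so a form with these types has the required
$x_p$.

For a non-scalar inertial type $r$, there is an irreducible
representation $\sigma(r)$ of $\GL_2(\ZZ_p)$ which occurs in an
infinite-dimensional irreducible representation of $\GL_2(\QQ_p)$ if and
only if the latter has type $r$ (Henniart; see \cite[\S3.3]{Sho}). Put
$\sigma_p(\zeta_p)=\sigma(r_p(\zeta_p))$. In case (b), the reduction of
$\sigma_p(\zeta_p)$ modulo $\ell$ does not depend on $\zeta_p$
\cite[\S3.4]{Sho}. In case (c) with $\zeta_p\neq1$ we have
$p\equiv\pm1\bmod\ell$. According to the sign, $\sigma_p(\zeta_p)$ is a
principal series or cuspidal representation of $\GL_2(\FF_p)$ attached to
a character of $\ell$-power order. By the character table, it agrees on
$\ell$-regular elements with the virtual representation $\St\pm1$.

In case (c) we accordingly define $\sigma_p(1)=\St\pm1$, with either sign
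if $p\not\equiv\pm1$. For $g\in\CN_{\Sigma_0}$ the trivial representation
does not occur in $\pi_{g,p}$, since $\rb$ is ramified at $p$. Also $\St$
occurs if and only if the semisimple type of $\pi_{g,p}$ is trivial. So
in all cases the multiplicity of $\sigma_p(\zeta_p)$ in $\pi_{g,p}$ is
nonnegative, and it is positive exactly when $g$ has semisimple type
$r_p(\zeta_p)$.

Apply Lemma~\ref{lem:proj} with $U=U_1(d)$, where $d$ is the part of
$N_{\Sigma_0}$ prime to $\Sigma_1$. Note that $p_0\mid d$. Take $U'$ with
$U/U'=\prod_{p\in\Sigma_1}\GL_2(\ZZ/p^n)$ and $n$ large. We obtain a
projective $\CO[U/U']$-module which over $\bar\QQ_\ell$ is
$\bigoplus_{g\in\CN_{\Sigma_0}}(\pi_g^{U'})^2$. The character of a
projective module vanishes off the $\ell$-regular elements. So the
multiplicity of $\bigotimes_p\sigma_p(\zeta_p)$ in this module is
independent of $(\zeta_p)$. It is positive for the parameters of $g_0$,
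hence for all parameters.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:base}
If $\rb$ is normalized, then $R_{\Sigma_0}\to\TT_{\Sigma_0}$ is an
isomorphism of complete intersections.
\end{theorem}

\begin{proof}
Let $H^1_Q\subset H^1(\QQ,\ad^0\rb)$ consist of the classes which are
Fontaine--Laffaille at $\ell$ and unramified outside $Q\cup\{\ell\}$. We
claim that $R_{\Sigma_0,Q}$ is topologically generated over $\Lambda$ by
$\dim H^1_Q$ elements.

Consider a point $\rho=\rho'\otimes\nu$ of $R_{\Sigma_0,Q}$ with values in
$\kappa[\varepsilon]$ on which $\Lambda$ acts through $\kappa$. Then $\nu$
is unramified at $\Sigma_0$. So is the class of $\rho'$. This is
automatic at $p_0$ and in case (a). In case (b) the two characters of
$I_p$ are constant. In case (c) the matrix $\rho'(s_p)$ has a cyclic
vector and constant characteristic polynomial, so it is conjugate to
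$\rb(s_p)$ by a matrix congruent to $1$. At $\ell$, Lemma~\ref{lem:ext}
and the splitting $\End=\ad^0\oplus\CO$ show that $\nu$ is unramified and
$\rho'$ is Fontaine--Laffaille. Thus $\rho'$ defines a class in $H^1_Q$.
If that class is zero, then $\nu$ is also unramified at $Q$, because the
$\chi_{\alpha_q}$ are, and so $\nu=1$. This proves the claim.

Let $H^1_{Q^\perp}\subset H^1(\QQ,\ad^0\rb(1))$ be the dual Selmer group.
In Wiles's formula \cite[Proposition 1.6]{Wi} the global terms vanish by
\eqref{eq:h0}. The local terms are $1$ at $\ell$ (Lemma~\ref{lem:ext}),
$-1$ at infinity, and $1$ at each $q\in Q$. Therefore
\[ \dim H^1_Q=\dim H^1_{Q^\perp}+\#Q . \]
For every $n$, a nonzero class in $H^1(\QQ,\ad^0\rb(1))$ has nonzero
restriction at infinitely many Taylor--Wiles primes
$q\equiv1\bmod\ell^n$. This is shown in the proofs of
\cite[Theorem 2.49]{DDT} and \cite[(3.2.5)]{Ki}; the extra condition in
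\cite{Ki} for $\ell=5$ holds since $[\QQ(\zeta_5):\QQ]=4$. So with
$s=\dim H^1_{\emptyset^\perp}$, there is a set $Q_n$ of $s$ such primes
for which $H^1_{Q_n^\perp}=0$. By Lemmas \ref{lem:free} and
\ref{lem:types}, Proposition~\ref{prop:patch} applies to
$R_n=R_{\Sigma_0,Q_n}$ and $\TT_n=\TT_{\Sigma_0,Q_n}$, with the $1+Y_i$
mapping to generators of the cyclic factors of $\Delta_{Q_n}$.
\end{proof}

\section{The Bloch--Kato conjecture for $A_f$ and $A_f(1)$}

We return to the notation of \S\ref{ss:adj}, and no longer assume that
$\rb$ is normalized.

\subsection{Deligne's period}

For $X=A$ or $B$, the period $c^+(X)$ is the determinant of the
comparison map from the $F_\infty$-invariants of the Betti realization to
$t_X=X_\dr/\Fil^0$. Choose a de Rham basis $x,x'$ as in \eqref{eq:omega},
and a Betti basis $e_\pm$ of $M_g$ with $F_\infty e_\pm=\pm e_\pm$.

For $A$, the invariants are spanned by $F_\infty$, and evaluation at $x$
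identifies $t_A$ with $M_{g,\dr}/\Fil^{k-1}$. For $B$, they are spanned
by $2\pi i\,u_\pm$, where $u_\pm$ sends $e_\pm$ to $e_\mp$ and kills
$e_\mp$, and evaluation at $x$ identifies $t_B$ with $M_{g,\dr}$. Writing
$x$ in the basis $e_\pm$, one finds
$u_+x\wedge u_-x=\frac12x\wedge F_\infty x$. In these bases, therefore,
\begin{equation}\label{eq:periods}
c^+(A)=\Omega,\qquad c^+(B)=-2\pi^2\Omega .
\end{equation}
If $e_\pm$ and $x,x'$ are $K$-rational, so are these bases. If they are
bases of $\CM$ and $D$, we get bases of $\CA^+$ and $\CB^+$ and of the
lattices in $t_A$ and $t_B$ defined by $\ad^0D$. We call the latter bases
integral, and put
\[ \tau_\ell(\CA)=\tau_\ell(\CA,\ad^0D),\qquad
\tau_\ell(\CB)=\tau_\ell(\CB,(\ad^0D)(1)). \]

The lattices $\CA$ and $\CB$ are exchanged by
$\CX\mapsto\CX^D=\Hom(\CX,\CO(1))$. The $H^0$ terms in the formula of
\cite[II.5.3.6]{FPR} are trivial by \eqref{eq:h0}, and the term at
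infinity is trivial as $\ell$ is odd. So the $\lambda$-part of the
conjecture for $X$, with lattice $\CX$, reads as follows.

\begin{conjecture}\label{conj:bk}\leavevmode
\begin{itemize}
\item[(a)] In $K$-rational bases, $L(X,0)/c^+(X)\in K^\times$.
\item[(b)] $H^1_f(\QQ,A_\lambda)=H^1_f(\QQ,B_\lambda)=0$.
\item[(c)] In integral bases,
$v\bigl(L(X,0)/c^+(X)\bigr)=\len H^1_f(\QQ,\CX^D\otimes E/\CO)+\sum_p\tau_p(\CX)$.
\end{itemize}
\end{conjecture}

Part (a) follows for both $A$ and $B$ from \eqref{eq:fe}, \eqref{eq:rat}
and \eqref{eq:periods}.

\subsection{The Tamagawa number at $\ell$}

\begin{prop}\label{prop:tam}
We have $\tau_\ell(\CA)=\tau_\ell(\CB)=0$.
\end{prop}

The only difficulty is $\tau_\ell(\CB)$ when $k=\ell-1$, for which we
need two lemmas. Let $C$ be the completion of $\bar\QQ_\ell$. Put
$\mu=[\varepsilon]-1\in\Ainf=W(\CO_C^\flat)$, $\xi=\mu/\vp^{-1}(\mu)$ and
$t=\log(1+\mu)$. Tensor products with period rings are over $\ZZ_\ell$.

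\begin{lemma}\label{lem:twist}
Let $D$ be a torsion-free Fontaine--Laffaille module. Suppose either that
its jumps lie in $[0,\ell-3]$, or that it has rank two, jumps $0$ and
$\ell-2$, and $\vp$ nilpotent modulo $\varpi$. Then $D(-1)$ is short and
$\VV(D(-1))=\VV(D)(-1)$.
\end{lemma}

\begin{proof}
In the second case, let $x$ generate $\Fil^{\ell-2}D$ and put
$y=\vp_{\ell-2}x$, so that $D=\vp D+\CO y$. Modulo $\varpi$ the map $\vp$
is nonzero and nilpotent and kills $x$, so its image is spanned by $x$.
Thus $x\in\vp D+\varpi\CO y$. A quotient of $D/\varpi$ equal to its
$\Fil^{\ell-2}$ is generated by $x$ and killed by $\vp$, so it is zero.
Hence $D(-1)$ is short in both cases.

The lattice $tU(D)$ has finite index in $U(D(-1))$. To prove equality,
let $u\in U(D)$ satisfy $tu(D)\subset\ell A_\cris$. We must show that
$J=\{z\in D:u(\CO z)\subset\ell A_\cris\}$ is all of $D$. In
$A_\cris/(\ell,\Fil^\ell)=\CO_C^\flat/\xi^\ell$ the element $t$ is a unit
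times $\mu$, which divides $\xi^2$. So
$u(D)\subset\Fil^{\ell-2}A_\cris+\ell A_\cris$, and $J$ contains
$\vp_i(\Fil^iD)$ for all $i<\ell-2$. This settles the first case. In the
second, if $\varpi^ny\in J$ with $n\ge1$, then $\varpi^{n-1}x\in J$, and
applying $\vp_{\ell-2}$ gives $\varpi^{n-1}y\in J$. So $y\in J$ and $J=D$.
\end{proof}

The next statement is known as a consequence of explicit reciprocity
laws; see \cite[Theorem 4.2]{BK} and \cite{BB}. We prove it directly.
Replacing $t^{-r}$ by its polar part in $\mu$ is a familiar device in the
theory of $(\vp,\Gamma)$-modules; compare \cite{Be}.

\begin{lemma}\label{lem:rankone}
Let $r=\ell-1$ and $W=W(\bar\FF_\ell)$. Let $T$ be an unramified twist of
$\CO(r)$, and let $e$ be a $W\otimes\CO$-basis of $W\otimes T$ on which
$G_\ell$ acts by $\chi^r$. Then $\tau_\ell(T,\CO t^{-r}e)=0$.
\end{lemma}

\begin{proof}
Put $V=T[1/\ell]$. Write $\vp e=ae$ with $a\in\CO^\times$, and put
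$\gb=(\ell,a-1)$. Let $\gamma$ be an arithmetic Frobenius with
$\chi(\gamma)=1$. It acts on $T$ by $a^{-1}$, and
$\chi^r(I_\ell)=1+\ell\ZZ_\ell$. So
$H^1(\QQ_\ell,T)_\tor=(V/T)^{G_\ell}\cong\CO/\gb$. Also
$\Fil^0D_\cris(V)=0$, and $H^1(\QQ_\ell,V)$ is the line spanned by
$c=\delta(t^{-r}e)$. We must therefore show that the image of
$H^1(\QQ_\ell,T)$ in this line is $\gb c$.

Expanding $t/\mu=1-\mu/2+\dots+\mu^r/\ell-\cdots$ gives
\[ t^{-r}=P+b+y, \]
where $P\in\mu^{-1}\ZZ_\ell[\mu^{-1}]$ is monic of degree $r$ in
$\mu^{-1}$, $b\in\ell^{-1}\ZZ_\ell^\times$ and $y\in t\QQ_\ell[[t]]$. Put
$t^{\{n\}}=t^n/(\ell^jj!)$ with $j=\lfloor n/r\rfloor$. The sums
$\sum b_nt^{\{n\}}$ with $b_n\to0$ in $\ZZ_\ell$ form a subring of
$A_\cris$ containing $t/\mu$ \cite[\S5.2]{Fo}. Hence
$y=t^{-r}\sum_{n>r}b_nt^{\{n\}}$ with such $b_n$.

We solve $(1-\vp)x_i=Pe,\ be,\ ye$ for $i=1,2,3$ respectively, with
\[ x_1\in\vp^{-1}(\mu)^{-r}\Ainf\otimes T,\qquad
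x_2\in\ell^{-1}W\otimes T,\qquad
x_3=t^{-r}\sum_{n>r}\frac{b_nt^{\{n\}}}{1-a\ell^{n-r}}\,e . \]
Here $x_1$ exists because $z\mapsto\xi^rz-\vp z$ is surjective on
$\Ainf$, as one checks modulo $\ell$. In the same way $1-\vp$ is
surjective on $W$ and on $\Ainf$. All $x_i$ lie in
$\Fil^0B_\cris\otimes T$, and $x_3$ lies in $\Fil^1$. So $c$ is
represented by the cocycle $c(\sigma)=(\sigma-1)(x_1+x_2+x_3)$.

Since $t^{-r}e$ is invariant, $\chi(\sigma)^r\sigma P-P$ has no pole, and
so lies in $\ZZ_\ell[[\mu]]$. Thus
$(1-\vp)(\sigma-1)x_1\in\Ainf\otimes T$. The kernel of $1-\vp$ on
$W(C^\flat)$ is $\ZZ_\ell$, so $(\sigma-1)x_1\in\Ainf\otimes T$. Reducing
modulo $\Fil^1$ gives
\[ c(\sigma)\equiv(\sigma-1)x_2\pmod{\CO_C\otimes T}. \]
We record three properties of $c$.
\begin{itemize}
\item[(i)] $c(I_\ell)\subset T$ and $c(\gamma)\in\ell^{-1}T$. This is
immediate from the congruence.
\item[(ii)] If $a\equiv1\bmod\varpi$, then $\ell c(\gamma)$ generates
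$T$. Indeed, if $x_2=ze$, then $z-a\vp z=b$ and
$(\gamma-1)x_2=((1-a)\vp z-b)e$.
\item[(iii)] $c$ is nonzero modulo $\varpi$ on $G'=I_\ell\cap\ker\chi$.
Indeed $c(\sigma)=(\sigma-1)x_1$ on $G'$. Some coordinate $z\in C^\flat$
of $x_1\bmod\varpi$ satisfies $z-z^\ell=\alpha P$ with
$\alpha\in\bar\FF_\ell^\times$. The pole of $P$ has order prime to
$\ell$, so $z\notin\bar\FF_\ell((\mu))$. By the theory of the field of
norms $G'$ is the absolute Galois group of this field, so it moves $z$.
\end{itemize}
For $\beta\in E$, the class $\beta c$ comes from $H^1(\QQ_\ell,T)$ if and
only if there is $z\in V$ with $\beta c(\sigma)-(\sigma-1)z\in T$ for all
$\sigma$. On $G'$ this says that $\beta\in\CO$, by (iii). On $I_\ell$ it
then says that $z\in\ell^{-1}T$, by (i). The condition at $\gamma$ can be
met by such a $z$ if and only if $\beta c(\gamma)\in\ell^{-1}\gb T$. By
(i) and (ii), this means $\beta\in\gb$.
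\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tam}]
We have $\End=\ad^0\oplus\CO$, and $\tau_\ell$ is additive in direct
sums. Lemma~\ref{lem:ext} for the pairs $(D,D)$ and $(\CO,\CO)$ gives
$\tau_\ell(\CA)=0$. If Lemma~\ref{lem:twist} applies to $D$, the pairs
$(D(-1),D)$ and $(\CO(-1),\CO)$ give $\tau_\ell(\CB)=0$.

Otherwise $k=\ell-1$, and $D'=\bigcap_n\vp^nD$ is a saturated subobject
of rank one with jump $0$. Put $\CM'=\VV(D')$. Restriction to $\CM'$
gives an exact sequence
\[ 0\to T'=\Hom(\CM/\CM',\CM')(1)\to\CB\to T''=\Hom(\CM'(-1),\CM)\to0, \]
and a similar strictly exact sequence of de Rham lattices. For these
lattices, $\tau_\ell(T'')=0$ by Lemmas \ref{lem:ext} and \ref{lem:twist}.
Repeated use of Lemma~\ref{lem:twist} in rank one shows that $T'$ and its
de Rham lattice are as in Lemma~\ref{lem:rankone}, so $\tau_\ell(T')=0$.
It remains to see that
\[ 0\to H^0(\CB)\to H^0(T'')\to H^1_f(T')\to H^1_f(\CB)\to H^1_f(T'')\to0 \]
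is exact, where cohomology is over $\QQ_\ell$. After inverting $\ell$
this is the snake lemma applied to \eqref{eq:bk}. Since
$H^1_f(T')=H^1(T')$, it follows that $H^1_f(\CB)$ is the full preimage of
$H^1_f(T'')$. Finally $H^2(T')=0$ by local duality, because inertia acts
trivially on $T'/\varpi$.
\end{proof}

\subsection{Bloch--Kato conjecture}

We use the numerical criterion of Wiles and Lenstra in the form of
\cite[Criterion I]{DRS}. Let $R\to\TT\to\CO$ be surjections of complete
Noetherian local $\CO$-algebras, with $\TT$ finite flat and with
congruence ideal $\eta\neq0$. Let $\gp=\ker(R\to\CO)$. Then
$\len\gp/\gp^2=v(\eta)$ if and only if $R\to\TT$ is an isomorphism of
complete intersections.

\begin{theorem}\label{thm:equiv}
Let $\Sigma$ be admissible and $g\in\CN_\Sigma$. The following are
equivalent:
\begin{itemize}
\item[(1)] Conjecture~\ref{conj:bk} holds for $A_g$;
\item[(2)] Conjecture~\ref{conj:bk} holds for $A_g(1)$;
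\item[(3)] $R_\Sigma\to\TT_\Sigma$ is an isomorphism of complete
intersections.
\end{itemize}
\end{theorem}

\begin{proof}
Put $Z=\CA\otimes E/\CO$. We first compare (1) and (2). Part (a) is known
and part (b) is common to both, so assume (b). The left sides of (c)
agree by \eqref{eq:fe} and \eqref{eq:periods}. The two Selmer groups are
finite, hence dual to each other by \cite{Fl}. The terms $\tau_\ell$
vanish by Proposition~\ref{prop:tam}. For $p\ne\ell$, the finite module
$H^1(I_p,\CA)_\tor=Z^{I_p}/(Z^{I_p})_{\rm div}$ is Pontryagin dual to
$(\CA_{I_p})_\tor=H^1(I_p,\CB)_\tor$. Invariants and coinvariants of
Frobenius on a finite module have equal length, so
$\tau_p(\CA)=\tau_p(\CB)$. Thus (1) and (2) are equivalent.

Let $\gp$ be the kernel of the map $R_\Sigma\to\CO$ given by $g$. Write
$H^1_\Sigma$ for the Selmer group with no condition at $\Sigma$ and the
condition $H^1_f$ elsewhere. The usual description of tangent spaces,
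with Lemma~\ref{lem:ext} at $\ell$, gives
\[ \Hom(\gp/\gp^2,E/\CO)=H^1_\Sigma(\QQ,Z)\oplus H^1_\Sigma(\QQ,E/\CO). \]
By class field theory the second summand has length $v(\phi(N_\Sigma))$.
For the first, Poitou--Tate duality gives an exact sequence
\[ 0\to H^1_f(\QQ,Z)\to H^1_\Sigma(\QQ,Z)\to
\bigoplus_{p\in\Sigma}H^1_f(\QQ_p,\CB)^\vee\to H^1_f(\QQ,\CB)^\vee . \]
By inflation and restriction, $H^1_f(\QQ_p,\CB)$ is an extension of
$H^1(I_p,\CB)_\tor^{\Frob_p=1}$ by $\CB^{I_p}/(1-\Frob_p)$. Its length is
$\tau_p(\CB)-v(L_p(A,1))$, which is finite by \eqref{eq:rat}. So
$\gp/\gp^2$ has finite length if and only if $H^1_f(\QQ,A_\lambda)=0$.
The spaces $H^1_f(\QQ,A_\lambda)$ and $H^1_f(\QQ,B_\lambda)$ have the
same dimension \cite[II.2.2.2]{FPR}, because of \eqref{eq:h0} and because
$t_A$ and the $F_\infty$-invariants of $A$ are both lines. Hence
$\gp/\gp^2$ has finite length if and only if (b) holds.

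Both (2) and (3) imply this finiteness, so assume it. Then
$H^1_f(\QQ,\CB)$ has rank zero, and it is torsion-free by \eqref{eq:h0}.
So it vanishes, and
\[ \len\gp/\gp^2=v(\phi(N_\Sigma))+\len H^1_f(\QQ,Z)
+\sum_{p\in\Sigma}\bigl(\tau_p(\CB)-v(L_p(A,1))\bigr). \]
We have $\tau_p(\CB)=0$ for $p\notin\Sigma$, including $p=\ell$.
Subtracting the formula of Proposition~\ref{prop:eta} and using
\eqref{eq:periods}, we obtain
\[ \len\gp/\gp^2-v(\eta_\Sigma(g))
=\len H^1_f(\QQ,Z)+\sum_p\tau_p(\CB)-v\bigl(L(B,0)/c^+(B)\bigr). \]
The left side vanishes if and only if (3) holds, and the right side if
and only if (2) holds.
\end{proof}

\begin{theorem}\label{thm:bk}
Let $f$ be a newform of weight $k\ge2$ and level $N$ with coefficients in
$K$. Let $\lambda\nmid Nk!$ be a prime of $K$ above $\ell$ such that the
residual representation $\rb_f$ is absolutely irreducible over
$\QQ(\sqrt{\ell^*})$. Then Conjecture~\ref{conj:bk} holds for $A_f$ and
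$A_f(1)$.
\end{theorem}

\begin{proof}
The hypotheses are those of \S\ref{ss:gal}. Choose a Dirichlet character
$\omega$ of conductor prime to $\ell$ such that
$\rb=\rb_f\otimes\bar\omega$ is normalized. Let $\Sigma_0$ and $g_0$ be
attached to $\rb$ as in \S4. By Theorems \ref{thm:base} and
\ref{thm:equiv}, the conjecture holds for $g_0$.

Let $\Sigma$ consist of $\Sigma_0$ and the primes dividing $N$ or the
conductor of $\omega$. Theorem~\ref{thm:equiv} for $g_0$ and $\Sigma$
shows that $R_\Sigma\to\TT_\Sigma$ is an isomorphism of complete
intersections. Twisting by $\omega$ identifies this map with the
corresponding map for $\rb_f$. Theorem~\ref{thm:equiv} for $f$ and
$\Sigma$ now gives the result.
\end{proof}

Combining the last two theorems also recovers modularity lifting in this
setting.

\begin{coro}
For every admissible $\Sigma$, the map $R_\Sigma\to\TT_\Sigma$ is an
isomorphism of complete intersections. In particular, every finitely
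ramified lift of $\rb$ which is crystalline at $\ell$ with jumps $0$ and
$k-1$ is modular. \qed
\end{coro}

\end{document}
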